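\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact solution of Wu's equation for two-dimensional QCD at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate the $q\bar q$ equation which interpolates between 't~Hooft's
($\eta=0$) and Wu's ($\eta=1$) by means of a first integral supplied by the
Ward identity. In Wu's case, for every quark mass with $\pi m^2>g^2$, we obtain
the $q\bar q$ amplitude and the current correlator exactly, in terms of roots of
explicit transcendental equations. The correlator has no massive pole on any
Riemann sheet. It has a threshold at $4(m^2-g^2/\pi)$ and a pair of complex
branch points. For general $\eta$ we evaluate, to all orders and for all masses,
the ordered exponential in the formal solution of Bassetto, Nardelli and
Shuvaev. At $g^2=\pi m^2$, where these authors found an approximate discrete
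spectrum, we prove that no causal bound state exists for any $\eta>0$.
\end{abstract}
\maketitle

\section{The $q\bar q$ bound state equation and its first integral}

The model of mesons introduced by 't~Hooft in 1974 \cite{TH74} is SU($N$) gauge
theory in 1+1 dimensions at $N=\infty$. In light-cone gauge only rainbow and
ladder diagrams survive. If the pole of the gluon propagator is taken as a
principal value \cite{CA76}, the bound state equation becomes one-dimensional
and has a discrete spectrum, which is now understood in great analytic detail
\cite{FLZ}.

In 1977 Wu \cite{WU77} considered the same diagrams in Euclidean space, with
symmetric integration around the pole. This amounts to the
Mandelstam--Leibbrandt prescription \cite{ML84}. He found the quark propagator,
but his bound state equation remains two-dimensional. Early approximate
treatments \cite{BS78,MI80} (see also \cite{WE79}) gave no rising Regge
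trajectories.\footnote{We have not been able to consult
refs.~\cite{WU77,BS78,MI80,WE79} directly. We rely on the accounts in
refs.~\cite{BNS97,SK98,BA99}, according to which the equation has not been solved
exactly.}

Bassetto and Griguolo \cite{BG96} connected the two prescriptions by a parameter
$\eta$ and found that 't~Hooft's spectrum is unchanged at first order in it.
Bassetto, Nardelli and Shuvaev (BNS) \cite{BNS97} solved the interpolating
equation formally, through an ordered exponential. At one value of the coupling
they derived, heuristically, a discrete spectrum which collapses to zero at
$\eta=1$. Soon afterwards Staudacher and Krauth \cite{SK98} computed the Wilson
loop with Wu's prescription. It does not confine at $N=\infty$, and they inferred
that Wu's equation should have no bound states. Their loop was later identified
with the zero-instanton sector of the theory \cite{BG98,BA99}. These arguments
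concern static sources and do not solve the equation.

We follow the conventions of ref.~\cite{BNS97}. Both quarks have bare mass $m$,
the 't~Hooft coupling is $g$, and $p^2=2p_+p_-$ is positive for spacelike
momenta. We abbreviate
\begin{equation}
\gamma=\frac{g^2}{\pi},\qquad \kappa=\eta\gamma,\qquad
m_*^2=m^2-\gamma,\qquad M^2=m_*^2+\kappa,
\end{equation}
and put $a=p_-$, $b=2p_+$, $t=ab=p^2$. One-gluon exchange is the operator
\begin{equation}
\label{K}
({\cal K}\psi)(p)=\frac{i\gamma}{\pi}\int dk_+dk_-
\Big[P\frac1{(k_--p_-)^2}
-i\pi\eta\,{\rm sign}(k_+-p_+)\,\delta'(k_--p_-)\Big]\psi(k).
\end{equation}
The dressed propagator is $-iu(p)$, where $u=a/(t+m^2-a\Sigma)$ and
$\Sigma={\cal K}u$. The known solution \cite{WU77,BG96} can be written in terms
of the two roots $D$ and $s$ of a quadratic equation:
\begin{equation}
\label{D}
u=\frac a{D(t)},\qquad D+s=t+M^2,\qquad Ds=\kappa t,
\end{equation}
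with $D\sim t$ at large $t$. A bound state of momentum $r$ obeys
\begin{equation}
\label{BS}
\psi=u_1u_2\,{\cal K}\psi ,
\end{equation}
where the labels 1 and 2 refer to the momenta $p$ and $p-r$.

Our aim is to treat eq.~(\ref{BS}) without approximations. In this section we
evaluate the ordered exponential of BNS. In Sec.~II we settle the case for which
they estimated the spectrum. Section~III contains the main result, the solution
of Wu's equation, which is given by eqs.~(\ref{f}), (\ref{master}), (\ref{T})
and (\ref{Pi}).

\smallskip

Let $p_-=xr_-$, $p_+=yr_+$ and $\mu^2=-2r_+r_->0$, with $r_->0$. Equation
(\ref{BS}) becomes
\begin{equation}
\label{xy}
\psi={\cal S}\,G,\qquad
G=\partial_x\Big[J\phi-i\pi\eta\int dy'\,{\rm sign}(y'-y)\,\psi(x,y')\Big],
\end{equation}
where
$$
{\cal S}=-\frac{i\gamma\mu^2}{2\pi}\,\frac{x(1-x)}{D_1D_2},\qquad
\phi(x)=\int dy\,\psi(x,y),\qquad
J\phi(x)=P\!\int\frac{\phi(x')\,dx'}{x'-x}.
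$$
Call $F$ the square bracket in eq.~(\ref{xy}), so that the vertex is
$G=\partial_xF$. For $\eta\neq0$, eq.~(\ref{xy}) is equivalent to
\begin{equation}
\label{pde}
\partial_yF=v\,\partial_xF,\qquad
v=\frac{\kappa\mu^2x(1-x)}{D_1D_2},\qquad
F(x,\pm\infty)=(J\pm i\pi\eta)\phi ,
\end{equation}
with $\psi=\partial_yF/(2\pi i\eta)$. The formal solution of BNS is
\begin{equation}
\label{formal}
U\,(J-i\pi\eta)\phi=(J+i\pi\eta)\phi,\qquad
U=P\exp\int_{-\infty}^{\infty}dy\;v(x,y)\,\partial_x .
\end{equation}

In the variables $a,b$ the differential equation (\ref{pde}) reads
$\partial_bF=\kappa u_1u_2\,\partial_aF$. The Ward identity of the
rainbow--ladder scheme suggests a solution whose vertex is the difference of
the inverse propagators. Define $W(t)$ by $W'=s/t=\kappa/D$, and let
\begin{equation}
\label{Z}
Z=\tfrac12(b_1-b_2)(a_1+a_2)+M^2\log\frac{a_1}{a_2}-W(t_1)+W(t_2).
\end{equation}
From eq.~(\ref{D}) we have $\partial_aW=s/a$, $\partial_bW=\kappa u$ and
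$1/u=b+(M^2-s)/a$. Since $b_1-b_2=2r_+$ is constant,
\begin{equation}
\label{first}
\partial_aZ=\frac1{u_1}-\frac1{u_2},\qquad
\partial_bZ=\kappa(u_2-u_1)=\kappa u_1u_2\,\partial_aZ .
\end{equation}
{\it Thus $Z$ is a first integral of the bound state equation for all $m$, $g$
and $\eta$.}

\smallskip

To evaluate $U$, expand $v$ in powers of $\eta$ at fixed $m$, $g$ and $\mu$. Each
order of $U$ is then a differential operator in $x$, and is determined by its
action on analytic functions. We have
$$
t_1+m_*^2=-\mu^2x\,(y-y_1),\qquad t_2+m_*^2=\mu^2(1-x)(y-y_2),
$$
where $y_1=m_*^2/(\mu^2x)$, $y_2=y_1+\chi'(x)/\mu^2$ and
\begin{equation}
\chi(x)=\mu^2x-m_*^2\log\frac x{1-x}.
\end{equation}
Each order of $v$ is a rational function of $y$, with poles at $y_1$ and $y_2$
only. Fix a real $x_0\neq0,1$ with $\chi'(x_0)\neq0$. The Feynman prescription
allows us to replace the real $y$ axis by a path at a finite distance from both
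poles. It passes above $y_1$ and below $y_2$ if $0<x_0<1$, and otherwise leaves
both poles on the same side.

The branch points of $D$ are at $t=(\sqrt\kappa\pm im_*)^2$. For small $\eta$
they lie in a small disc around $t=-m_*^2$. Both $t_1$ and $t_2$ avoid this disc
when $y$ is on the path and $x$ is in a small complex neighbourhood of $x_0$.
There $v$ is holomorphic and of order $\eta/(1+|y|^2)$. A characteristic
$dx/dy=-v$ which starts near $x_0$ therefore stays near $x_0$. It joins a value
$x_-$ at $y=-\infty$ to a value $x_+$ at $y=+\infty$, and
$(UF)(x_+)=F(x_-)$ for any analytic $F(x)$.

Outside the disc $W'=\kappa/(t+m_*^2)+O(t^{-2})$, so $W-\kappa\log(t+m_*^2)$ is
single valued and has a limit at infinity. Hence
$$
Z=-\chi(x)+\kappa\log\frac{y-y_2}{y-y_1}+{\rm const}+\dots,
$$
where the dots vanish at both ends of the path. Along the path the logarithm
increases by $2\pi i$ if $0<x_0<1$, and otherwise returns to its initial value.
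Since $Z$ is constant on characteristics, $\chi(x_+)-\chi(x_-)$ equals
$2\pi i\kappa$ in the first case and zero in the second.

{\it Consequently, for every mass and to all orders in $\eta$, away from $x=0,1$
and the zeros of $\chi'$, one has $U=1$ outside the interval $[0,1]$, while
inside it}
\begin{equation}
\label{U}
U=e^{-2\pi i\eta\gamma X},\qquad
X=\Big[\mu^2-\frac{m_*^2}{x(1-x)}\Big]^{-1}\partial_x .
\end{equation}
For $m_*=0$ this is the constant imaginary shift obtained by BNS. Inside the
interval, eq.~(\ref{formal}) now takes the form
\begin{equation}
\label{sin}
\cos(\pi\eta\gamma X)\,\phi+\frac{\sin(\pi\eta\gamma X)}{\pi\eta}\,J\phi=0 .
\end{equation}
At $\eta=0$ this is 't~Hooft's equation. It is also even in $\eta$, so the
first-order cancellation of ref.~\cite{BG96} extends, at the level of this
equation, to every odd order.

\section{An exact analysis at the critical coupling}

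At the critical coupling $g^2=\pi m^2$ one has $m_*=0$, and eq.~(\ref{D}) is
solved by $D=t$, $s=\kappa$. With this choice, which is the one made by BNS,
\begin{equation}
\label{vcrit}
v=\frac{c}{[y+i\epsilon\,{\rm sign}\,x]\,[1-y+i\epsilon\,{\rm sign}(1-x)]},
\qquad c=\frac{\eta\gamma}{\mu^2}.
\end{equation}
A plane wave $e^{ikx}$ solves eq.~(\ref{sin}) if $\tanh(\pi c|k|)=\eta$. Setting
$|k|=n\pi$ gives the approximate levels of BNS,
\begin{equation}
\label{levels}
\mu_n^2=\frac{2\pi^2\eta\gamma\,n}{\log[(1+\eta)/(1-\eta)]}.
\end{equation}
We now keep $\eta>0$ finite and use eq.~(\ref{pde}) for all real $x$ and $y$.

In each of the regions $y<0$, $0<y<1$ and $y>1$, the general solution of the
differential equation is a function, or distribution, of
$$
\xi=x+c\log\Big|\frac y{1-y}\Big| .
$$
Denote the vertex in the three regions by $G_-(\xi)$, $G_0(\xi)$ and $G_+(\xi)$.
Since $\xi\to x$ as $y\to\pm\infty$, the boundary conditions give
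\begin{equation}
\label{Gpm}
G_\pm=\big[(J\pm i\pi\eta)\phi\big]' .
\end{equation}

Suppose first that nothing else is required. Take any smooth $\phi$ with compact
support in $(0,1)$. Let $F$ equal $(J-i\pi\eta)\phi(\xi)$ for $y<0$, zero for
$0\le y\le1$, and $(J+i\pi\eta)\phi(\xi)$ for $y>1$. As $y$ tends to 0 or 1,
$|\xi|\to\infty$, while $J\phi=O(\xi^{-1})$ and $G_\pm=O(\xi^{-2})$. Hence $F$ and
$G$ are continuous, and $G/[y(1-y)]$ is absolutely integrable in $y$. By
dominated convergence the $i\epsilon$ terms play no role, and eq.~(\ref{pde})
holds on the whole plane. {\it Without a further condition, every such $\phi$ is
the wave function of a solution, for every $\mu^2>0$.}

The missing condition is causality. For $x<0$ both propagator poles lie above
the real $y$ axis, and for $x>1$ both lie below it. A bound state amplitude must
have the same analyticity, because intermediate states carry $p_-\geq0$.
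Accordingly we call a solution with locally integrable $G$ {\it causal} if
\begin{itemize}
\item[(i)] $\phi$ is integrable and vanishes outside $[0,1]$;
\item[(ii)] $G$ is the boundary value of a function holomorphic in
${\rm Im}\,y<0$ when $x<0$, and in ${\rm Im}\,y>0$ when $x>1$.
\end{itemize}
Boundary values may be taken in the sense of distributions, after smearing in
$x$. At $\eta=0$ all of 't~Hooft's bound states are causal, since their vertex
does not depend on $y$.

For a causal solution the function
$$
C(w)=\int_0^1\frac{\phi(x')\,dx'}{(x'-w)^2}
$$
is holomorphic off $[0,1]$ and vanishes at infinity. By eq.~(\ref{Gpm}) it
coincides with $G_\pm$ on the real axis outside $[0,1]$. Let
$\ell(y)=\log[y/(y-1)]$, with the cut on $[0,1]$. This function maps the lower
half-plane into the strip $0<{\rm Im}\,\ell<\pi$ and the upper half-plane into
$-\pi<{\rm Im}\,\ell<0$. Therefore $C(x+c\,\ell(y))$ is holomorphic in $y$ in
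both half-planes.

If $x<0$ and $y<0$, then $\xi<0$ and $G=C(x+c\,\ell(y))$. A holomorphic function
is determined by its boundary value on an interval, so this expression is the
extension required by (ii). Its boundary value on $0<y<1$ gives
$G_0(\xi)=C(\xi+i\pi c)$ for all real $\xi$. Starting instead from $x>1$ and
$y>1$, where $\xi>1$, and passing through the upper half-plane, we get
$G_0(\xi)=C(\xi-i\pi c)$. Thus
\begin{equation}
\label{period}
C(\xi+i\pi c)=C(\xi-i\pi c).
\end{equation}
By analytic continuation $C$ has period $2\pi ic$ in the half-plane
${\rm Re}\,w<0$. Since it vanishes at infinity, it vanishes identically. Its
discontinuity is $2\pi i\phi'$, so $\phi=0$, and then $G_\pm=G_0=0$.

{\it At the critical coupling, with the propagators (\ref{vcrit}), there is no
nonzero causal solution for any $0<\eta\le1$ and any $\mu^2>0$.}

The levels (\ref{levels}) are therefore not the exact spectrum in either class of
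solutions. The constraint (\ref{period}) is empty only for $c=0$, so the causal
bound states are lost as soon as $\eta$ leaves zero.

\section{An exact solution of Wu's equation}

We now set $\eta=1$, so that $\kappa=\gamma$ and $M=m$, and use Wu's Euclidean
formulation. Let $z$ be the relative momentum, written as a complex number, and
let $r^2=Q^2$. After a constant rescaling of $a$ and $b$ which preserves $t$,
\begin{equation}
a_{1,2}=z\pm Q/2,\qquad b_{1,2}=\bar z\pm Q/2 .
\end{equation}
Spacelike $r$ corresponds to real $Q$, and a meson of mass $\mu$ to $Q=i\mu$. We
write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The operator
(\ref{K}) becomes $\gamma B$, where
$$
(B\omega)(z)=-\frac1\pi\lim_{\epsilon\to0}\int_{|z-z'|>\epsilon}
\frac{\omega(z')\,d^2z'}{(z-z')^2}.
$$
Wu's equation for the vertex $\Gamma={\cal K}\psi$ is then
\begin{equation}
\label{Wu}
\Gamma=B(\nu\Gamma),\qquad \nu=\gamma u_1u_2=\frac{\gamma\,a_1a_2}{D(t_1)D(t_2)}.
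\end{equation}

The operator $B$ is the Beurling transform, and eq.~(\ref{pde}) turns into the
Beltrami equation $\bar\partial F=\nu\,\partial F$. (Reducing Euclidean
light-cone integral equations to $\bar\partial$ equations is also familiar from
Chern--Simons theories with matter \cite{GI12}.) We use two classical facts
\cite{AIM}.
\begin{itemize}
\item[(A)] $B$ is unitary on $L^2(\mathbb C)$, and $B\bar\partial F=\partial F$
whenever the first derivatives of $F$ are square integrable.
\item[(B)] If $\nu$ is smooth and $\sup|\nu|<1$, there is a smooth diffeomorphism
$f$ of $\mathbb C$ onto itself with $\bar\partial f=\nu\,\partial f$. It is unique
up to complex affine transformations of $f$, and every smooth local solution is a
holomorphic function of $f$.
\end{itemize}

In this section $D$ is the root of larger modulus in eq.~(\ref{D}), which is the
one generated by perturbation theory. Its cut is the set where $|s|=|D|$, namely
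where $(t+m^2)^2/(4\gamma t)$ lies in $[0,1]$. For $m^2>\gamma$ this is the arc
$|t|=m^2$, $|{\rm Im}\sqrt t\,|\geq m_*$.

\smallskip

Consider first $Q=i\mu$ with $\mu>0$. Then $t_2=\bar t_1$ and $a_2=\bar b_1$, so
\begin{equation}
\label{mod}
|\nu|=\frac{\gamma|t_1|}{|D(t_1)|^2}=\Big|\frac{s(t_1)}{D(t_1)}\Big|\le1 .
\end{equation}
The cut has zero area, and the map
$z\mapsto t_1=|z|^2-\mu^2/4+i\mu\,{\rm Re}\,z$ has a nonzero Jacobian off the real
axis. Hence $|\nu|<1$ almost everywhere. Suppose that $\psi=\nu\Gamma/\gamma$ is
square integrable. By (A) and eq.~(\ref{Wu}), $\|\Gamma\|=\|\nu\Gamma\|<\infty$,
which forces $\Gamma=0$. Since $\nu=O(|z|^{-2})$ at infinity, the argument
covers every bounded vertex.

{\it For all $m\geq0$ and $\mu>0$, eq.~(\ref{Wu}) has no nonzero solution with
square integrable $\psi$, and none with bounded $\Gamma$.}

Because $|{\rm Im}\sqrt{t_{1,2}}\,|\le\mu/2$, the propagators avoid their cuts
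when $m^2>\gamma$ and $\mu<2m_*$. At larger $\mu$ the cuts cross the domain of
integration, and eq.~(\ref{Wu}) need not be the analytic continuation of the
spacelike problem. To exclude heavier states and resonances, we solve the
spacelike problem and continue the answer.

\smallskip

From now on $m^2>\gamma$, and at first $Q>0$. On $t\geq0$ the function
$\gamma|u|^2=s/D$ is continuous, is smaller than 1 and tends to zero at infinity.
Thus $\sup|\nu|<1$, and $\nu$ is smooth. The ladder series
\begin{equation}
\label{ladder}
T=\gamma\,(B+B\nu B+\dots)=\gamma\,(1-B\nu)^{-1}B
\end{equation}
converges in operator norm, and (B) applies. By eq.~(\ref{first}),
$$
Z=Qz+m^2\log\frac{z+Q/2}{z-Q/2}-W(t_1)+W(t_2)
$$
solves the Beltrami equation away from $z=\pm Q/2$. Hence $Z=h(f)$, with $h$
locally holomorphic. The branches of $Z$ differ by constants, so $h'$ is single
valued. We determine $h$ from its singularities.

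At large $t$, $W-\gamma\log t$ is a convergent series in $1/t$. At large $|z|$
this gives a convergent series in $1/z$ and $1/\bar z$,
\begin{equation}
\label{Zinf}
\frac ZQ=z+\frac{m_*^2}z-\frac\gamma{\bar z}+O(|z|^{-3}).
\end{equation}
So $Z$ is one-to-one near infinity, and $h$ has a simple pole there. We use the
affine freedom in (B) to make $h=Qf+O(1/f)$. Then $f=z+O(1/|z|)$, and this
condition fixes $f$ uniquely. Since $\nu(-z)=\nu(z)$ and
$\nu(\bar z)=\overline{\nu(z)}$, uniqueness implies $f(-z)=-f(z)$ and
$f(\bar z)=\overline{f(z)}$. In particular $f$ is an increasing map of the real
axis onto itself, and $f(\pm Q/2)=\pm L/2$ for some $L>0$.

At $z=-Q/2$ the coefficient $\nu$ vanishes, so $(f+L/2)/(z+Q/2)$ tends to the
nonzero number $\partial f(-Q/2)$. Also $Z-m^2\log(z+Q/2)$ is smooth there.
Therefore $h-m^2\log(f+L/2)$ is single valued and bounded near $f=-L/2$, and
hence holomorphic. The same argument applies at $f=L/2$, with the opposite sign
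of the logarithm. Liouville's theorem, applied to $h'$, now gives
\begin{equation}
\label{f}
Qf+m^2\log\frac{f+L/2}{f-L/2}=Z(z,\bar z).
\end{equation}

It remains to find $L$. Since $f$ maps the half-line $z>Q/2$ onto the half-line
$f>L/2$, the two sides of eq.~(\ref{f}) have the same minimum on these
half-lines. For real $a>0$, eq.~(\ref{D}) gives
$$
\frac d{da}\Big[\frac{a^2}2+m^2\log a-W(a^2)\Big]=\frac{D-s}a
=\sqrt{q^2+4m_*^2},\qquad q=a-\frac{m^2}a .
$$
For real $z>Q/2$ we have $Qz=(a_1^2-a_2^2)/2$, and so
$$
Z=\int_{a_2}^{a_1}da\,\sqrt{q^2+4m_*^2}.
$$
This tends to $+\infty$ at both ends of the half-line. It is stationary only when
$q(a_1)=-q(a_2)$, that is when $a_1a_2=m^2$, and then $q(a_1)=Q$. At that point
the interval and the integrand are invariant under $a\to m^2/a$, so we may
replace $da$ by $\frac12(1+m^2/a^2)\,da=\frac12\,dq$. The minimum of $Z$ is
therefore $\int_0^Qdq\,\sqrt{q^2+4m_*^2}$.

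On the left of eq.~(\ref{f}) put $L=R^2/Q$ and $f=R\sigma/Q$, with $R>0$. The
left-hand side becomes $R\sigma+m^2\log[(\sigma+R/2)/(\sigma-R/2)]$, which is the
function $Z$ for $\gamma=0$ and total momentum $R$. Its minimum follows from the
same calculation. Equating the two minima, we find
\begin{equation}
\label{master}
\int_0^R dq\,\sqrt{q^2+4m^2}\;=\;\int_0^Q dq\,\sqrt{q^2+4\,(m^2-g^2/\pi)} .
\end{equation}
This determines $R$, and with it $L$ and $f$.

In the Appendix we show that the ladder sum (\ref{ladder}) has, for $z\neq z'$,
the kernel
\begin{equation}
\label{T}
T(z,z')=-\frac\gamma\pi\,
\frac{\partial f(z)\,\partial f(z')}{[f(z)-f(z')]^2}.
\end{equation}

We can also compute a gauge invariant quantity. The two-point function of the
current $\bar q\gamma_-q$ is proportional to $N(r_-^2/r^2)\,\Pi(Q^2)$, where
$$
\Pi(Q^2)=-\frac1\pi\lim_{\Lambda\to\infty}\int_{|z|<\Lambda}d^2z\;u_1u_2\,\Gamma_V,
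\qquad \Gamma_V=1+B(\nu\Gamma_V).
$$
Equations (\ref{Zinf}) and (\ref{f}) give the convergent expansion
$$
f=z+\Big(m_*^2-\frac{m^2R^2}{Q^2}\Big)\frac1z-\frac\gamma{\bar z}+O(|z|^{-3}).
$$
Applying (A) to $f-z$ shows that $\Gamma_V=\partial f$. This is the only solution
with $\Gamma_V-1$ in $L^2$, and so it is the sum of the ladder series. Then
$\gamma u_1u_2\Gamma_V=\bar\partial f$, and Stokes' theorem turns the integral of
$\bar\partial f$ into $\frac1{2i}\oint f\,dz$. Only the $1/z$ term contributes.

{\it For every $m^2>g^2/\pi$ the planar current correlator of Wu's theory is
exactly}
\begin{equation}
\label{Pi}
\Pi(Q^2)=1-\frac{\pi m^2}{g^2}\Big(1-\frac{R^2}{Q^2}\Big),
\end{equation}
{\it with $R$ given by eq.~(\ref{master}).}

There are two simple checks. Put $Q=2m\sinh(\theta/2)$. To first order in
$\gamma$, eq.~(\ref{master}) gives $1-R^2/Q^2=\gamma\theta/(m^2\sinh\theta)$, so
$\Pi$ tends to the free quark loop $1-\theta/\sinh\theta$ as $\gamma\to0$. Next,
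the expansion of eq.~(\ref{master}) at small $Q$ gives, exactly in $\gamma$,
\begin{equation}
\label{slope}
\Pi=\Big(\frac1{6m^2}-\frac\gamma{12m^4}\Big)Q^2+O(Q^4).
\end{equation}
In 't~Hooft's theory this slope is the expectation value of the inverse squared
mass operator in the constant wave function \cite{CA76}. The quadratic form of
the squared mass operator is
$$
m^2\int_0^1\frac{\phi^2\,dx}{x(1-x)}
+\frac\gamma2\int_0^1\!\!\int_0^1dx\,dx'\,
\frac{[\phi(x)-\phi(x')]^2}{(x-x')^2}.
$$
To first order in $\gamma$ the slope is therefore
$1/(6m^2)-(\gamma/2m^4)\iint(1-x-x')^2dx\,dx'$. The double integral is $1/6$, in
agreement with eq.~(\ref{slope}).

\smallskip

We now continue in $Q$. By eq.~(\ref{master}), $Y=R^2$ satisfies
\begin{equation}
\label{ode}
(Y+4m^2)\Big(\frac{dY}{dQ}\Big)^2=4Y\,(Q^2+4m_*^2),
\end{equation}
and this identity persists under any analytic continuation. Wherever
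$|Y|\geq8m^2$ it implies $|dY/dQ|^2\le8|Q^2+4m_*^2|$. Hence $Y$ stays bounded
along every path of finite length, up to the endpoint. If the path avoids $Q=0$,
then $\Pi$ and $L=Y/Q$ stay bounded too. We show in the Appendix that $T(z,z')$
then stays bounded for all sufficiently large $|z|$ and $|z'|$, with $z\neq z'$.

A bound state or resonance, in any channel, would be a pole of $T$ at a value of
$Q$ independent of $z$ and $z'$. Its residue would have to vanish at large
relative momenta, and so wherever it is defined by analytic continuation in them.
On the original sheet there is no pole at $Q=0$ either. For $\Pi$ this follows
from eq.~(\ref{slope}). For $T$ it follows because $\sup|\nu|<1$ remains true for
small complex $Q$.

{\it For $m^2>g^2/\pi$, Wu's theory has no meson pole at $Q^2\neq0$ on any Riemann
sheet, and no massless pole on the physical one.}

Finally we locate the singularities which replace the poles. For $Q=i\mu$ with
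$0<\mu<2m_*$ we have $R=i\rho$, where
$$
\int_0^\rho dq\,\sqrt{4m^2-q^2}=\int_0^\mu dq\,\sqrt{4m_*^2-q^2}.
$$
The right-hand side is at most $\pi m_*^2$, while the left-hand side reaches
$\pi m^2$ at $\rho=2m$. So $\rho$ stays away from $2m$ and depends analytically
on the right-hand side, with nonzero derivative. The latter behaves as
$\pi m_*^2-\frac43\sqrt{m_*}\,(2m_*-\mu)^{3/2}$ near $\mu=2m_*$. {\it The first
timelike singularity of $\Pi$ is thus a threshold of exponent $3/2$ at
$\mu^2=4(m^2-g^2/\pi)$.}

The cut $Q^2$ plane is the half-plane ${\rm Re}\,Q>0$. There the function
$\Phi_m(Q)=\int_0^Qdq\,\sqrt{q^2+4m^2}$ has a derivative with positive real part.
Integrating this derivative along segments shows that $\Phi_m$ is one-to-one. It
maps the imaginary axis onto the boundary of the half-strip ${\rm Re}\,w\le0$,
$|{\rm Im}\,w|\le\pi m^2$, and it tends to infinity with $Q$. Hence it maps the
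half-plane onto the exterior $\Omega_m$ of that half-strip.

Since $m_*<m$, we have $\Omega_m\subset\Omega_{m_*}$. The function
$R=\Phi_m^{-1}(\Phi_{m_*}(Q))$ is therefore holomorphic on the connected domain
$\Phi_{m_*}^{-1}(\Omega_m)$, which contains the positive axis. The corners
$\pm i\pi m^2$ of $\Omega_m$ are interior points of $\Omega_{m_*}$, so the
equations
\begin{equation}
\Phi_{m_*}(Q_\pm)=\pm i\pi m^2
\end{equation}
define two complex conjugate points with ${\rm Re}\,Q_\pm>0$ and
${\rm Im}\,Q_\pm\neq0$. Near the corners
$\Phi_m(R)\mp i\pi m^2\propto(R\mp2im)^{3/2}$, while $\Phi_{m_*}'(Q_\pm)\neq0$.
It follows that $Y+4m^2\propto(Q-Q_\pm)^{2/3}$.

{\it The correlator has branch points of exponent $2/3$ at the non-real points
$Q_\pm^2$ of the physical sheet. It has no K\"all\'en--Lehmann representation for
any $0<g^2<\pi m^2$.}

\section{Conclusions}

The Ward identity provides a first integral of the interpolating bound state
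equation. For Wu's prescription and $g^2<\pi m^2$, it reduces the sum of the
planar diagrams to eqs.~(\ref{f}) and (\ref{master}). The absence of mesons,
which Staudacher and Krauth expected from the Wilson loop, is thereby proved for
dynamical quarks, and it extends to resonances. The complex branch points show
in addition that a gauge invariant local correlator lacks the analyticity
required of a relativistic quantum field theory. This is consistent with the view
that Wu's prescription describes only the zero-instanton sector \cite{BG98,BA99}.

The critical coupling studied by BNS is a singular point of the exact solution,
since the right-hand side of eq.~(\ref{master}) contains the term
$-m_*^2\log m_*^2$. At that coupling their dispersion relation agrees with
eq.~(\ref{sin}), but the full equation has no causal bound state for any
$\eta>0$.

Two questions remain open. For $g^2>\pi m^2$ the Euclidean propagator is complex
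on a band of real momenta. There we have excluded normalizable solutions of
eq.~(\ref{Wu}) with the perturbative root, but we have not studied other choices
of the root. For $0<\eta<1$ and non-critical coupling, eq.~(\ref{sin}) holds order
by order and away from the endpoints and turning points, and we have not
determined a spectrum from it.

\appendix*
\section{The $q\bar q$ amplitude}

We first derive eq.~(\ref{T}). Let $Q>0$, let $j$ be smooth with compact support,
and put
$$
F(z)=\frac1\pi\int d^2z'\,\frac{\partial f(z')\,j(z')}{f(z)-f(z')}.
$$
In the coordinate $\zeta=f(z)$ the Beltrami equation and the chain rule give
$$
d^2\zeta=|\partial f|^2(1-|\nu|^2)\,d^2z,\qquad
\bar\partial-\nu\,\partial=\overline{\partial f}\,(1-|\nu|^2)\,
\partial_{\bar\zeta}.
$$
Since $\partial_{\bar\zeta}(1/\pi\zeta)=\delta^2(\zeta)$, we obtain
$\bar\partial F-\nu\,\partial F=j$. The function $F$ is smooth and its first
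derivatives are $O(|z|^{-2})$. By (A), $\partial F=B(\nu\,\partial F+j)$, that is
$Tj=\gamma\,\partial F$. Differentiating under the integral, for $z$ outside the
support of $j$, yields eq.~(\ref{T}).

Next we bound the continuation of $T$. Along a path of finite length which avoids
$Q=0$, the pair $(Q,L)$ stays in a compact set on which $Q\neq0$. Write $f=z+\Delta$.
Equation (\ref{f}) becomes
$$
\Delta+\frac{m^2}Q\log\frac{1+(\Delta+L/2)/z}{1+(\Delta-L/2)/z}=\frac ZQ-z .
$$
At large $|z|$ the right-hand side is holomorphic in $1/z$, $1/\bar z$ and $Q$,
regarded as independent variables. At $1/z=1/\bar z=0$ the equation reduces to
$\Delta=0$, and the derivative of its left-hand side with respect to $\Delta$
is 1.

By the implicit function theorem there is a $\Lambda$, the same for the whole
compact set, such that $\Delta$ is holomorphic in $(1/z,1/\bar z,Q,L)$ for
$|z|\geq\Lambda$ and vanishes at infinity. This provides the continuation of $f$
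along the path. The first derivatives of $\Delta$ with respect to $z$ and
$\bar z$ are uniformly $O(|z|^{-2})$.

Any two points of the region $|z|\geq\Lambda$ can be joined within it by a curve
of length at most $\frac\pi2|z-z'|$. After enlarging $\Lambda$ we therefore have
$|f(z)-f(z')|\geq\frac12|z-z'|$ and $|\partial f|\le\frac32$ in this region.
Equation (\ref{T}) then continues along the whole path and satisfies
\begin{equation}
|T(z,z')|\le\frac{9\gamma}{\pi\,|z-z'|^2},\qquad |z|,|z'|\geq\Lambda ,
\end{equation}
which is the bound used in Sec.~III.

\begin{thebibliography}{99}
\bibitem{TH74} G. 't Hooft, Nucl. Phys. {\bf B75}, 461 (1974).
\bibitem{CA76} C. G. Callan, N. Coote and D. J. Gross, Phys. Rev. D {\bf 13},
1649 (1976); M. B. Einhorn, Phys. Rev. D {\bf 14}, 3451 (1976).
\bibitem{FLZ} V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, J. Phys. A
{\bf 42}, 304012 (2009); F. Ambrosino and S. Komatsu, arXiv:2312.15598;
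A. Litvinov and P. Meshcheriakov, arXiv:2409.11324.
\bibitem{WU77} T. T. Wu, Phys. Lett. {\bf 71B}, 142 (1977); Phys. Rep. {\bf 49},
245 (1979).
\bibitem{ML84} S. Mandelstam, Nucl. Phys. {\bf B213}, 149 (1983); G. Leibbrandt,
Phys. Rev. D {\bf 29}, 1699 (1984).
\bibitem{BS78} N. J. Bee, P. J. Stopford and B. R. Webber, Phys. Lett.
{\bf 76B}, 315 (1978).
\bibitem{MI80} P. Mitra, Phys. Lett. {\bf 92B}, 324 (1980).
\bibitem{WE79} B. R. Webber, Nucl. Phys. {\bf B153}, 455 (1979).
\bibitem{BNS97} A. Bassetto, G. Nardelli and A. Shuvaev, Nucl. Phys.
{\bf B495}, 451 (1997), hep-th/9701017.
\bibitem{SK98} M. Staudacher and W. Krauth, Phys. Rev. D {\bf 57}, 2456 (1998),
hep-th/9709101.
\bibitem{BA99} A. Bassetto, hep-th/9911208.
\bibitem{BG96} A. Bassetto and L. Griguolo, Phys. Rev. D {\bf 53}, 7385 (1996),
hep-th/9603084.
\bibitem{BG98} A. Bassetto and L. Griguolo, Phys. Lett. B {\bf 443}, 325 (1998).
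\bibitem{GI12} S. Giombi, S. Minwalla, S. Prakash, S. P. Trivedi, S. R. Wadia and
X. Yin, Eur. Phys. J. C {\bf 72}, 2112 (2012).
\bibitem{AIM} L. V. Ahlfors, {\it Lectures on Quasiconformal Mappings} (Van
Nostrand, 1966); K. Astala, T. Iwaniec and G. Martin, {\it Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane} (Princeton
University Press, 2009).
\end{thebibliography}
\end{document}
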